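\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{concludingremark}{Concluding remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
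\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sk}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Lot}{\otimes^{L}}

\begin{document}
\title[Derived equivalences of Cherednik algebras]{Derived equivalences of rational Cherednik algebras and of deformations of Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, for all values of the parameters, the algebras that are derived equivalent to a rational Cherednik algebra of type $A$ or to a noncommutative deformation of a Kleinian singularity, together with the tilting complexes that give the equivalences. The derived Picard group of the Cherednik algebra $H_c(S_n)$ is generated by the shift, the Picard group and one wall-crossing autoequivalence. If $c$ has denominator $m$ with $2\le m\le n/2$, then the derived equivalence class of $H_c(S_n)$ contains infinitely many Morita classes.
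\end{abstract}

\maketitle

\section{Introduction}

Recall the definition of the rational Cherednik algebra of the symmetric group $W=S_n$, due to Etingof and Ginzburg \cite{EG}. Let $\h$ be the $(n-1)$-dimensional reflection representation and let $c\in\C$. Then $H_c=H_c(S_n)$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by the relations
\[
[x,x']=[y,y']=0,\qquad [y,x]=(y,x)-c\sum_{\alpha>0}(y,\alpha)(\alpha^\vee,x)s_\alpha,
\]
where $x,x'\in\h^*$ and $y,y'\in\h$. These algebras and the deformations $\OO^\lambda$ of Kleinian singularities of Crawley-Boevey and Holland \cite{CBH} are two basic families of quantized symplectic singularities.

Hodges \cite{Ho} asked whether the deformations of type $A$ Kleinian singularities are Morita equivalent only in the evident cases. Tikaradze proved this for generic parameters \cite{T1}, and later treated the symplectic reflection algebras of all finite subgroups of $SL_2(\C)$ \cite{T2}. For $H_c$ with transcendental $c$, the problem was solved by Berest, Etingof and Ginzburg \cite{BEG2}.

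When the algebra is simple, derived equivalences give nothing beyond Morita equivalences \cite{YZ}; see \cite{Cy} for an application to cyclic Kleinian singularities. At the remaining parameters there are also wall-crossing functors \cite{GL,BPW,BL}, which are derived equivalences and are not exact. This leads to the following derived form of Hodges' question.

\begin{question}
Let $A$ be $H_c$ or $\OO^\lambda$. Which algebras $B$ are derived equivalent to $A$? Is every derived autoequivalence of $A$ a composition of shifts, Morita equivalences and wall-crossing functors?
\end{question}

We answer this question with no assumption on $B$. Algebras and equivalences are $\C$-linear unless stated otherwise. The derived Picard group $\DPic(A)$ is the group of isomorphism classes of invertible complexes of $A$-bimodules, and it contains $\Pic(A)$. Two tilting complexes $T,T'$ are called \emph{equivalent} if $\add T=\add T'$.

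The algebra $H_c$ is simple unless $c$ is rational with denominator between $2$ and $n$. For these parameters our main result is the following.

\begin{theorem}\label{main}
Let $c=r/m$ in lowest terms, with $2\le m\le n$. Put $q=\lfloor n/m\rfloor$. Put $\ell=2m-2$ if $m\ge3$, and $\ell=1$ if $m=2$.
\begin{enumerate}
\item There is a natural bijection $\pi$ from the set of equivalence classes of tilting complexes over $H_c$ to $\Z^{q+1}$.
\item It induces a homomorphism $\DPic(H_c)\to\Z^{q+1}$ whose kernel is $\Pic(H_c)$ and whose image is spanned by
\[
(1,1,\dots,1)\qquad\text{and}\qquad \ell\cdot(0,1,\dots,q).
\]
Thus $\DPic(H_c)/\Pic(H_c)\cong\Z^2$, generated by the shift and a wall-crossing autoequivalence.
\item The Morita classes of algebras derived equivalent to $H_c$ are in bijection with $\Z/\ell\Z\times\Z^{q-1}$.
\end{enumerate}
\end{theorem}

So $H_c$ has no unexpected autoequivalences, but it usually has unexpected derived partners. The Cherednik algebras of $S_n$ whose parameter has denominator $m$ form at most $m-1$ Morita classes. By contrast, the derived class of $H_{1/3}(S_3)$ consists of four Morita classes, and that of $H_{1/2}(S_4)$ of infinitely many.

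For Kleinian singularities everything is as expected. Let $\Pi^\lambda$ be the deformed preprojective algebra of an extended Dynkin quiver with vertex set $I$, extending vertex $0$ and minimal imaginary root $\delta$. Then $\OO^\lambda=e_0\Pi^\lambda e_0$. It is noncommutative when $\lambda\cdot\delta\ne0$, and we rescale so that $\lambda\cdot\delta=1$. The roots $\alpha$ with $\lambda\cdot\alpha=0$ form a finite root system $R_\lambda$. Let $W_\lambda$ and $\Br_\lambda$ be its Weyl group and braid group. A root is called Dynkin if $\alpha_0=0$. Put $\Lambda=\{d\in\Z^I: d\cdot\delta=0\}$.

\begin{theorem}\label{kleinian}
Let $\lambda\cdot\delta=1$.
\begin{enumerate}
\item An algebra is derived equivalent to $\OO^\lambda$ if and only if it is Morita equivalent to $\OO^{\lambda+d}$ for some $d\in\Lambda$ such that $\lambda$ and $\lambda+d$ vanish on the same Dynkin roots. Viewed in $D(\Pi^\lambda)$, every tilting complex over $\OO^\lambda$ is obtained from a projective module by a shift and an element of $\Br_\lambda$.
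\item Every algebra derived equivalent to $\Pi^\lambda$ is Morita equivalent to it, and
\[
\DPic(\Pi^\lambda)\cong\Z\times\bigl(\Br_\lambda\rtimes\Pic(\Pi^\lambda)\bigr).
\]
The same holds for $\OO^\lambda$ if $\lambda$ vanishes on no Dynkin root.
\end{enumerate}
\end{theorem}

The closest earlier result to Theorem \ref{kleinian} is the classification of the tilting ideals of finite codimension in $\Pi^\lambda$ by Crawley-Boevey and Kimura \cite{CBK}. We pass from ideals to complexes by shortening a complex one reflection at a time, as is done for undeformed preprojective algebras in \cite{AM,HW}.

The proof of Theorem \ref{main} rests on Losev's description of the ideals of $H_c$ \cite{L1} and on the perversity of wall-crossing functors \cite{BL,L3}. Part (1) uses silting mutation and reduction \cite{AI,IY}. The main difficulty is to bound the image in part (2). For this we reduce modulo a prime chosen so that the parameter can be translated to $0$. This device comes from \cite{T2}, where it is used for denominators prime to $n!$. For our parameters it works only locally on the spectrum of the center, which is enough. We then show that an autoequivalence forces a certain minimal resolution to be periodic, and we compute that resolution. The period $2m-2$ is the one attached to $\mathbb{P}$-twists in the work of Hara \cite{Ha} and Krug \cite{Kr}.

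\section{Tilting complexes and Goldie quotient rings}

Modules are left modules and complexes are graded cohomologically. We write $\per A$ for the category of perfect complexes, and $T^\vee=\RHom_A(T,A)$. An object $T$ of a triangulated category is \emph{presilting} if $\Hom(T,T[i])=0$ for $i>0$. A presilting generator of $\per A$ is \emph{silting}, and it is \emph{tilting} if the same vanishing holds for $i<0$. We use two facts from \cite[Section 2]{AI}.

\begin{itemize}
\item[(S1)] If $T$ is silting, $X\in\per A$, and $\Hom(T,X[i])=0=\Hom(X,T[i])$ for all $i>0$, then $X\in\add T$.
\item[(S2)] Let $P\oplus Y$ be silting and let $Y'\to P'\to Y$ be a triangle with $P'\in\add P$ and $\Hom(P,P')\to\Hom(P,Y)$ surjective. Then the \emph{mutation} $P\oplus Y'$ is silting.
\end{itemize}

\begin{lemma}\label{orbit}
The Morita classes of algebras derived equivalent to $A$ are in bijection with the $\DPic(A)$-orbits on equivalence classes of tilting complexes. The stabilizer of the class of $A$ is $\Pic(A)$.
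\end{lemma}

\begin{proof}
By \cite{R}, these algebras are the $B=\End(T)^{op}$ with $T$ tilting, and $T$ lifts to an invertible complex of $A$-$B$-bimodules. If $\End(T')^{op}$ is Morita equivalent to $B$, we may replace $T'$ by an equivalent complex with $\End(T')^{op}\cong B$. Then $T'\Lot_BT^{-1}\in\DPic(A)$ takes $T$ to $T'$. The converse is clear. Finally, an invertible complex that is a progenerator on the left is an invertible bimodule.
\end{proof}

The next lemma is a form of silting reduction; compare \cite{IY}.

\begin{lemma}\label{reduction}
Let $T,T'$ be presilting objects of a triangulated category $\TT$, and let $X\in\add T\cap\add T'$. Then for $i>0$ we have
\[
\Hom_\TT(T,T'[i])\cong\Hom_{\TT/\thick X}(T,T'[i]).
\]
\end{lemma}

\begin{proof}
Every $C\in\thick X$ lies in a triangle $C'\to C\to C''$, where $C'$ is built by extensions from objects of $\add X[j]$ with $j\le0$, and $C''$ from those with $j>0$ \cite[Section 2]{AI}. Hence every map $T\to C$ factors through $C'$, and $\Hom(C',T'[i])=0$ for $i>0$. This gives injectivity.

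It also shows that a morphism $T\to T'[i]$ in the quotient is represented by a map defined on the cocone of some $T\to C'$. Such a map extends to $T$ because $\Hom(C'[-1],T'[i])=0$.
\end{proof}

The following lemma takes the place of localization at a prime ideal.

\begin{lemma}\label{generic}
Let $A$ be a Noetherian algebra and $e$ an idempotent such that $\bar A=A/AeA$ is prime, with Goldie quotient ring $Q$. Assume that $Q\Lot_AM=0$ for every torsion $\bar A$-module $M$, and likewise for right modules. (This is automatic if $e=0$.)

Let $T$ be presilting in $\TT=\per A/\thick(Ae)$, with $Q\Lot_AT\ne0$. Then $Q\Lot_AT$ is concentrated in one degree $b$. Moreover, the endomorphisms of $A$ in $\TT$ that factor through $\add T[b]$ form a nonzero ideal of $\bar A$.
\end{lemma}

\begin{proof}
Let $C$ be the cone of $Ae\Lot_{eAe}eA\to A$. By the localization theorem \cite{N}, we have $\Hom_\TT(A,T[i])=H^i(C\Lot_AT)$. These are $\bar A$-modules, they vanish for $i\gg0$, and $\End_\TT(A)^{op}=\bar A$.

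The functor $\Phi=Q\Lot_A-$ factors through $\TT$, and $\Phi T=\Phi(C\Lot_AT)$. Let $b$ be the largest degree in which $H^b(C\Lot_AT)$ is not torsion. By the hypothesis, $b$ is the top degree of $\Phi T$, and
\[
H^b(\Phi T)=Q\otimes_{\bar A}\Hom_\TT(A,T[b]).
\]
Let $a$ be the bottom degree of $\Phi T$. The same argument for $T^\vee$ shows that the maps $v:T\to A[-a]$ in $\TT$ span the $Q$-dual of $H^a(\Phi T)$.

Choose $u:A\to T[b]$ and $v$ with nonzero images under $\Phi$. The image of $\Phi v$ is a nonzero left ideal of $Q$, so it contains some $0\ne y\in\bar A$. The ideal $\bar Ay\bar A$ contains a regular element. Hence $yxu\neq0$ in $H^b(\Phi T)$ for some $x\in\bar A$. The composition
\[
T\xrightarrow{v}A[-a]\xrightarrow{x}A[-a]\xrightarrow{u}T[b-a]
\]
is therefore nonzero, and so $a=b$. Since the maps $u$ and $v$ now span dual modules, we can choose them with $v[b]\circ u\ne0$. This proves the last claim.
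\end{proof}

\section{Noncommutative deformations of Kleinian singularities}

We first recall what is needed about $\Pi=\Pi^\lambda$ from \cite{CBH,CBK}. It is prime, Noetherian and $2$-Calabi--Yau. Every nonzero ideal has finite codimension. Indeed, this holds in $\OO^\lambda$ because $\Spec\gr\OO^\lambda$ is symplectic away from the origin, and $\Pi/\Pi e_0\Pi$ is finite dimensional.

The finite dimensional simple modules $S_\alpha$ are indexed by their dimension vectors, which are the simple roots $\alpha\in\Sigma_\lambda$ of $R_\lambda$. They form a configuration of spherical objects of type $R_\lambda$. The annihilator $I_\alpha$ of $S_\alpha$ is idempotent and defines an element $\sigma_\alpha\in\DPic(\Pi)$ \cite[Propositions 1.4 and 1.6]{CBK}. It acts as the inverse spherical twist, so $\sigma_\alpha S_\alpha\cong S_\alpha[1]$. Along a reduced word, the derived tensor product of the $I_\alpha$ is their product, as in \cite[Section III.1]{BIRS}, and this depends only on the element of $W_\lambda$ \cite[Theorem 1.7]{CBK}. We obtain a homomorphism $\Br_\lambda\to\DPic(\Pi)$, which is injective by \cite[Theorem 3.1]{BT}.

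Let $Q$ be the Goldie quotient ring of $\Pi$.

\begin{prop}\label{braid}
Let $T\in\per\Pi$ be presilting, with $Q\otimes_\Pi T\ne0$. Then $T\cong\beta P[i]$ for some $\beta\in\Br_\lambda$, some $i\in\Z$ and some projective module $P$.
\end{prop}

\begin{proof}
By Lemma \ref{generic} with $e=0$, we may assume that $Q\otimes T$ lies in degree $0$. The nonzero ideal given by that lemma kills $H^i(T)=\Hom(\Pi,T[i])$ and $H^i(T^\vee)$ for $i>0$. So these modules are finite dimensional. The same is true for every $\beta T$. Let $b\geq0$ and $a\geq0$ be the top degrees of $T$ and $T^\vee$. If $a=b=0$, then $T$ is projective.

Suppose that $b>0$, and let $S_\alpha$ be a quotient of $H^b(T)$. We have
\[
H^a(T^\vee)\otimes_\Pi H^b(T)=\Hom(T,T[a+b])=0.
\]
Hence $\Hom(T,S_\alpha[a])=H^a(T^\vee)\otimes_\Pi S_\alpha=0$. It follows that $C=(\Pi/I_\alpha)\Lot_\Pi T$ is a sum of objects $S_\alpha[j]$ with $j<a$. Since $S_\alpha$ has projective dimension $2$, the complex $C^\vee[1]$ lies in degrees $\le a$. The triangle
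\[
T^\vee\to(\sigma_\alpha T)^\vee\to C^\vee[1]
\]
shows that replacing $T$ by $\sigma_\alpha T$ does not increase $a$. It does not increase $b$ either, and $H^b(\sigma_\alpha T)=I_\alpha\otimes_\Pi H^b(T)$.

Repeat this step as long as $H^b\neq0$, obtaining roots $\alpha_1,\alpha_2,\dots$. We claim that each word $s_{\alpha_t}\cdots s_{\alpha_1}$ is reduced. Otherwise, for the first bad $t$, the braid $\sigma_{\alpha_{t-1}}\cdots\sigma_{\alpha_1}$ equals $\sigma_{\alpha_t}$ times a positive braid. The module $H^b$ at that stage then has the form $I_{\alpha_t}\otimes_\Pi M$. As $I_{\alpha_t}$ is idempotent, this module has no quotient $S_{\alpha_t}$, a contradiction.

Since $W_\lambda$ is finite, $b$ eventually drops. So we can reach $b=0$ without increasing $a$. Now apply the same procedure to the complex of right modules $T^\vee$, using $T^\vee\Lot_\Pi I_\alpha=(\sigma_\alpha^{-1}T)^\vee$. This gives $a=b=0$.
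\end{proof}

\begin{proof}[Proof of Theorem \ref{kleinian}]
We begin with (2). The first assertion follows from Proposition \ref{braid}. The proposition also shows that each element of $\DPic(\Pi)$ is the product of a shift, a braid and an element of $\Pic(\Pi)$. The group $\Pic(\Pi)$ permutes the $S_\alpha$, so it normalizes $\Br_\lambda$.

Suppose that $\beta\cong M[i]$ with $M\in\Pic(\Pi)$. The complex $\beta$ is connected to $\Pi$ by morphisms of bimodule complexes with finite dimensional cones. So $i=0$. Since $\Hom_\Pi(-,\Pi)$ and $\Ext^1_\Pi(-,\Pi)$ vanish on finite dimensional modules, we get $\Hom_\Pi(M,\Pi)\cong\Pi$ as bimodules. Thus $\beta=1$, which proves the formula. If $\lambda$ vanishes on no Dynkin root, then $\OO^\lambda$ is Morita equivalent to $\Pi$ \cite{CBH}.

For (1), say that a nonzero finitely generated projective module $P$ has \emph{type} $J=\{\alpha\in\Sigma_\lambda:\Hom(P,S_\alpha)=0\}$. The trace ideal of $P$ is idempotent of finite codimension, so it is determined by $J$. Hence so is $\add P$. The right orthogonal of $P$ consists of the complexes whose cohomology is killed by the trace ideal. Therefore
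\begin{equation}\label{thick}
\begin{aligned}
\thick P&=\{X\in\per\Pi:\RHom(X,S_\alpha)=0\text{ for }\alpha\in J\}\\
&=\{X\in\per\Pi:\sigma_\alpha X\cong X\text{ for }\alpha\in J\}.
\end{aligned}
\end{equation}
The second equality uses $\sigma_\alpha S_\alpha\cong S_\alpha[1]$.

Now let $J$ be the set of Dynkin roots in $\Sigma_\lambda$. Then $\Pi e_0$ has type $J$, and $\per\OO^\lambda=\thick(\Pi e_0)$. By Proposition \ref{braid}, a tilting complex over $\OO^\lambda$ has the form $\beta P[i]$. Let $J'$ be the type of $P$. Comparing the finite dimensional objects orthogonal to $P$ and to $\Pi e_0$, we see that the image of $\beta$ in $W_\lambda$ takes $\Z J'$ to $\Z J$. Hence $uJ'=J$ for some $u\in W_\lambda$.

Conversely, if $uJ'=J$, then the positive lift of $u$ conjugates $\sigma_\alpha$ to $\sigma_{u\alpha}$ for $\alpha\in J'$. By \eqref{thick}, it takes $\thick P$ to $\thick(\Pi e_0)$. So the algebras derived equivalent to $\OO^\lambda$ are the $\End(P)^{op}$ with $P$ of type $u^{-1}J\subset\Sigma_\lambda$.

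It remains to identify them. For $d\in\Lambda$, the translation $t_d(\alpha)=\alpha-(d\cdot\alpha)\delta$ is a product of simple reflections and a diagram automorphism. Apply the corresponding reflection functors of \cite{CBH}, omitting those at vertices where the current weight vanishes. This gives a Morita equivalence between $\Pi^\lambda$ and $\Pi^{\lambda+d}$ that acts on dimension vectors by $t_du$ for some $u\in W_\lambda$. The element $u$ is determined by $t_du\Sigma_\lambda=\Sigma_{\lambda+d}$.

If $\lambda$ and $\lambda+d$ vanish on the same Dynkin roots, then $t_d$ fixes $J$, and $\Pi^{\lambda+d}e_0$ corresponds to a projective module of type $u^{-1}J$. Every $u$ with $J\subset u\Sigma_\lambda$ arises in this way: take $d$ vanishing on $J$ and sufficiently negative on $u\Sigma_\lambda\setminus J$.
\end{proof}

\section{Classification of tilting complexes via perversities}

From now on $c=r/m$ is as in Theorem \ref{main}. Put $H=H_c$, $V=\h\oplus\h^*$ and $N=m-1$. Let $e_+,e_-\in\C W$ be the trivial and sign idempotents. We use the following known results.

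\begin{itemize}
\item[(H1)] For all $t$ we have $H_t\cong H_{-t}$ and $e_+H_te_+\cong e_-H_{t+1}e_-$ \cite{BEG1}. Also $H_te_+H_t\neq H_t$ exactly when $t=-i/j$ with $0<i<j\le n$ \cite{GS,BE}. For all other $t$, the algebras $H_t$ and $H_{t+1}$ are therefore Morita equivalent.
\item[(H2)] The ideals of $H$ form a chain $0=J_0\subsetneq\dots\subsetneq J_q\subsetneq J_{q+1}=H$. The proper ones are prime. The associated variety of $H/J_k$ is the image of $V^{S_m^k}$ in $V/W$, of dimension $d_k=2(n-1-kN)$ \cite[Theorem 5.8.1]{L1}.
\item[(H3)] The algebra $H_c(S_m)$ has one finite dimensional simple module $L$, and its only nontrivial proper quotient is $\End(L)$. For $c>0$, the module $L$ has a BGG resolution whose $j$-th term is the standard module of the $j$-th exterior power of the reflection representation \cite{BEG1}.
\item[(H4)] Let $c>0$ and $c'\in c+\Z$ with $c'<-1$, and let $J_k'$ be the ideals of $H_{c'}$. The wall-crossing bimodule $\mathcal B$ gives a derived equivalence from $H_c$ to $H_{c'}$. It is perverse: in particular, $J'_{k+1}$ kills $\Tor_i^H(\mathcal B,H/J_k)$ for $i\ne kN$ (\cite[Section 11]{BL}, \cite[Theorem 3.1]{L3}).
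\end{itemize}

By (H1), we may and do assume that $0<c<1$. Then $e_-$ generates a proper ideal of $H_c(S_m)$, so $L$ does not contain the sign representation.

We also need the \'etale form of the Bezrukavnikov--Etingof isomorphism. Fix $k\le q$ and put
\[
G=S_m^k,\qquad \h^\circ=\{v\in\h:W_v\subset G\},\qquad R=\C[\h^\circ]^G.
\]
The ring $R$ is \'etale over $\C[\h]^W$. Let $A=R\otimes_{\C[\h]^G}\bigl(H_c(S_m)^{\otimes k}\otimes\mathcal D(\h^G)\bigr)$, where $\mathcal D$ denotes differential operators. Then
\begin{equation}\label{chart}
R\otimes_{\C[\h]^W}H\cong\End_A(\C W\otimes_{\C G}A),
\end{equation}
compatibly with the maps from $\C W$. Indeed, the formulas of \cite[Theorem 3.2]{BE} are regular on $\h^\circ$. The resulting map is bijective on associated graded algebras for the order filtration, since $\h\times_{\h/W}\h^\circ/G=W\times_G\h^\circ$.

\begin{lemma}\label{idempotents}
Under \eqref{chart}, the quotient $R\otimes H/J_k$ corresponds to the quotient $\End(L^{\otimes k})\otimes\mathcal D(\h^G\cap\h^\circ)$ of $A$. There are idempotents $e_k\in\C W$ with $J_k=He_kH$.
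\end{lemma}

\begin{proof}
Ideals of $H$ are graded by the Euler element, so $J_j$ and $\gr J_j$ have the same intersection with $\C[\h]^W$. By (H2), the algebra $R\otimes H/J_k$ is thus nonzero and supported on $\h^G\cap\h^\circ$, while $R\otimes H/J_{k+1}=0$. So each factor $H_c(S_m)$ maps to the corresponding quotient of $A$ with nonzero kernel. The first claim follows from (H3) and the simplicity of $\mathcal D(\h^G\cap\h^\circ)$.

The kernel of $H\to R\otimes H/J_k$ does not contain $J_{k+1}$, so it equals $J_k$. Hence a central idempotent of $\C W$ lies in $J_k$ exactly when it kills $\mathrm{Ind}_G^WL^{\otimes k}$. Let $\rho<m$ be the largest number of rows of a partition occurring in $L$. By the Littlewood--Richardson rule, the largest number of rows in the induced representation is $n-k(m-\rho)$. This decreases strictly with $k$. So the sum $e_k$ of the primitive central idempotents of $\C W$ in $J_k$ does not lie in $J_{k-1}$, and it generates $J_k$.
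\end{proof}

We put $e_0=0$ and $e_{q+1}=1$. Let $Q_k$ be the Goldie quotient ring of $H/J_k$. Call a bimodule \emph{finite} if it is finitely generated on each side. The Tor groups of two finite bimodules are finite.

\begin{lemma}\label{finite}
\begin{enumerate}
\item The left and right annihilators of a finite bimodule $M$ coincide.
\item If moreover $J_kM=0$, then $Q_k\otimes M\cong Q_k\otimes M\otimes Q_k\cong M\otimes Q_k$, with tensor products over $H/J_k$. This is zero exactly when $J_{k+1}M=0$.
\item We have $Q_k\Lot_HM'=0$ for every torsion $H/J_k$-module $M'$, and likewise for right modules.
\item We have $\RHom_H(M',He_k)=0$ for every $H/J_k$-module $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotients of $H$ by the two annihilators have the same Gelfand--Kirillov dimension \cite[Chapter 5]{KL}. So (1) follows from (H2).

The right torsion submodule of $M$ over $H/J_k$ is finitely generated on the left, so one regular element kills it. It is therefore the largest subbimodule killed by $J_{k+1}$. By symmetry it is also the left torsion submodule. Hence regular elements act injectively on the left of $M\otimes Q_k$. They act bijectively because this right $Q_k$-module has finite length. This and the symmetric statement give (2).

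By (2), $\Tor_i^H(Q_k,H/J_k)=Q_k\otimes\Tor_i^H(H/J_k,H/J_k)$ is a right $Q_k$-module. So it is flat over $H/J_k$, and its tensor product with a torsion module is zero. Change of rings gives (3).

The bimodules $\Ext^i_H(H/J_k,H)$ are Harish-Chandra \cite[Section 3]{L2}, hence finite. They are killed by $J_k$ on the left, and so by $e_k$ on the right. Thus $\RHom_H(H/J_k,He_k)=0$, and (4) follows by adjunction.
\end{proof}

Say that $T\in\per H$ has \emph{perversity} $\pi(T)=(\pi_0,\dots,\pi_q)$ if, for each $k$, the complex $Q_k\Lot_HT$ is nonzero and concentrated in degree $\pi_k$.

\begin{prop}\label{unique}
Every silting complex $T$ over $H$ has a perversity, and $\pi(T)$ determines $\add T$. If $\pi_j(T)=0$ for all $j<k$, then $He_k\in\add T$.
\end{prop}

\begin{proof}
Put $\TT_k=\per H/\thick(He_k)$. Then $\TT_0=\per H$, $\TT_{k+1}=\TT_k/\thick(He_{k+1})$ and $\TT_{q+1}=0$. Suppose that $T$ is presilting in $\TT_k$. We have $Q_k\Lot T\neq0$ because $T$ generates $\per H$.

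By Lemmas \ref{generic} and \ref{finite}(3), this complex lies in one degree $\pi_k$. The nonzero ideal of $H/J_k$ given by Lemma \ref{generic} contains $e_{k+1}$, by (H2). Thus $He_{k+1}[-\pi_k]\in\add T$ in $\TT_k$. By Lemma \ref{reduction}, $T$ is presilting in $\TT_{k+1}$. Induction on $k$ now gives the perversity.

Let $T'$ be silting with $\pi_j(T')=\pi_j(T)$ for $j<k$. Applying Lemma \ref{reduction} $k$ times, we get
\[
\Hom(T,T'[i])\cong\Hom_{\TT_k}(T,T'[i]),\qquad i>0,
\]
and similarly with $T$ and $T'$ exchanged. For $k=q+1$ these groups vanish, so $\add T=\add T'$ by (S1). For the last claim take $T'=H$. Its summand $He_k$ is zero in $\TT_k$, so (S1) applies to it.
\end{proof}

Let $X\in\DPic(H)$. The cohomology of $(H/J_k)\Lot_HX$ consists of finite bimodules. By Lemma \ref{finite}(2), $Q_k\Lot_HX$ is therefore a shifted right $Q_k$-module. Hence
\begin{equation}\label{additive}
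\pi(X\Lot_HT)=\pi(X)+\pi(T)
\end{equation}
for every tilting complex $T$. The complex $X\Lot_HQ_k$ is dual to $Q_k\Lot_HX^{-1}$, so it also lies in degree $\pi_k(X)$.

We now define the wall-crossing autoequivalence $\Omega\in\DPic(H)$. If $m\geq3$, cross the wall from $c$ to $c'$, and then cross it back using $H_t\cong H_{-t}$ and (H1). If $m=2$, then $H_{c'}\cong H_{-c'}$ is already Morita equivalent to $H_c$, and we cross only once. Parts (1) and (2) of Lemma \ref{finite} hold in the same way for $H_{c'}$-$H_c$-bimodules. So (H4) gives
\begin{equation}\label{omega}
\pi(\Omega)=-\ell\cdot(0,1,\dots,q).
\end{equation}

\begin{prop}\label{exists}
Every element of $\Z^{q+1}$ is the perversity of a tilting complex.
\end{prop}

\begin{proof}
Let $T=P\oplus Y$ be tilting, with $P=He_k$ and $1\le k\le q$. The module $\Hom(P,Y)=e_kH^0(Y)$ is finitely generated over $e_kHe_k$. So there is a mutation $T'=P\oplus Y'$ as in (S2). For $j<k$, the summand $P$ forces $\pi_j(T')=\pi_j(T)=0$. For $j\ge k$ we have $Q_j\Lot P=0$, so $\pi_j(T')=\pi_j(T)+1$.

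We claim that $T'$ is tilting. A silting complex defines a $t$-structure on $D(H)$, whose truncations are detected by $\Hom$ from that complex \cite{HKM}. Suppose that $\Hom(T',T'[-j])\ne0$ with $j>0$ maximal. Truncation gives a nonzero map $M[j]\to T'$, with $M$ a bounded complex in the heart of $T'$.

The triangle defining $Y'$ shows that $\Hom(P,M)=\Hom(P,T'[-j])=0$. Thus $\RHom(P,M)=0$, which means that $J_k$ kills the cohomology of $M$. The same triangle now shows that $M[1]$ lies in the heart of $T$. So does $Y$, as $T$ is tilting. By Lemma \ref{finite}(4) we have $\RHom(M,P)=0$. Therefore
\[
\Hom(M[j],T')=\Hom(M[j],Y[-1])=\Hom(M[1],Y[-j])=0,
\]
a contradiction.

Start from $T=H$ and mutate any number of times with respect to $He_q$, then $He_{q-1}$, and so on. This is possible because $He_{k-1}\in\add He_k$. We obtain all perversities with $0=\pi_0\le\pi_1\le\dots\le\pi_q$. By \eqref{additive} and \eqref{omega}, shifts and powers of $\Omega$ give the rest.
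\end{proof}

\section{Reduction to characteristic $p\gg0$}

This section proves the following restriction on the perversity of an autoequivalence.

\begin{theorem}\label{bound}
Let $1\le k\le q$, and let $X\in\DPic(H)$ satisfy $\pi_j(X)=0$ for $j<k$. If $k=1$, then $\ell$ divides $\pi_1(X)$. If $k\ge2$, then $\pi_k(X)=0$.
\end{theorem}

We start with a local statement. Let $K$ be a field of characteristic $p>m$, and let $\h_m$ be the reflection representation of $S_m$. Put
\[
G=S_m^k,\qquad U=(\h_m\oplus\h_m^*)^{\oplus k},\qquad \Sk=K[[U]]\rtimes G,
\]
where $K[[U]]$ is the ring of formal functions on $U$. The simple $\Sk$-modules are the irreducible representations $\tau$ of $G$, with projective covers $P_\tau=K[[U]]\otimes\tau$. Let $\one$ be the trivial character and $\sgn$ the product of the sign characters.

Let $\Gamma$ be the right adjoint of the inclusion into $D(\Sk)$ of the localizing subcategory generated by $\one$. The Koszul resolution shows that $\RHom(\one,P_\tau)=0$ for $\tau\ne\one$, since $\det U$ is trivial. So $\Gamma P_\tau=0$ for these $\tau$. Put
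\[
\PP=\Gamma P_\one,\qquad \mu_i(\tau)=\dim_K\Hom(\PP,\tau[-i]).
\]

\begin{lemma}\label{betti}
We have $\sum_i\mu_i(\one)z^i=1$ and
\[
\sum_i\mu_i(\sgn)z^i=\left(\frac{mz^N(1+z)}{1-z^{2N}}\right)^k.
\]
All the numbers $\mu_i(\tau)$ are finite.
\end{lemma}

\begin{proof}
Let $\mathcal K=K[[U]]\otimes\wedge^\bullet U^*$ be the Koszul resolution of $\one$, shifted to lie in degrees $0,\dots,2Nk$. Contractions with the invariant bivectors of the $k$ summands of $U$ commute with its differential. They make $\mathcal K$ a dg module over
\[
E=K[\iota_1,\dots,\iota_k]/(\iota_1^m,\dots,\iota_k^m),\qquad\deg\iota_a=2.
\]
The representations $\wedge^a\h_m$ are irreducible, self-dual and distinct, and $\wedge^a\h_m\otimes\sgn\cong\wedge^{N-a}\h_m$. Hence the invariants in $\wedge^\bullet U^*$ are spanned by products of powers of the symplectic forms. They form a free $E$-module on one generator in degree $0$. The $\sgn$-component has dimension $m^k$ and lies in the single degree $Nk$.

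Let $F\to K$ be the minimal semifree resolution over $E$. For $k=1$ it comes from the periodic resolution with differentials $\iota,\iota^{N},\iota,\dots$, so its generators lie in degrees $2Nj$ and $2Nj+1$ for $j\geq0$. In general its generators have Hilbert series $\bigl((1+z)/(1-z^{2N})\bigr)^k$.

Consider $\PP'=\mathcal K\otimes_EF$. It lies in the localizing subcategory generated by $\one$. It is a homotopically projective complex of finitely generated projective modules, in degrees $\geq0$, with $P_\one$ in degree $0$. Modulo the radical it becomes $\wedge^\bullet U^*\otimes_EF$. The cohomology of this complex gives the terms of the minimal model of $\PP'$. So the multiplicities of $P_\one$ and $P_\sgn$ in that model have the stated generating series.

In particular, the kernel of the projection $\PP'\to P_\one$ is homotopy equivalent to a complex of sums of $P_\tau$ with $\tau\ne\one$. It is thus right orthogonal to $\one$, and $\PP'\cong\PP$.
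\end{proof}

\begin{prop}\label{local}
Let $T$ be a tilting complex over $\Sk$ such that the ring $\End(T)^{op}$ is Morita equivalent to $\Sk$. Assume that $P_\tau\in\add T$ for all $\tau\ne\one$, and that $\Hom(T,\one[i])=0$ for $i\ne-t$. If $k=1$, then $\ell$ divides $t$. If $k\ge2$, then $t=0$.
\end{prop}

\begin{proof}
There is an autoequivalence $\Phi$ of $D(\Sk)$, not necessarily $K$-linear, with $\add\Phi(\Sk)=\add T$. It takes the indecomposable projectives to the indecomposable summands of $T$. These are the $P_\tau$ with $\tau\ne\one$ and one further object $Y$. Write $\Phi(P_{\tau'})=P_\tau$ for $\tau\ne\one$.

The ring $\End(P_\tau)$ has PI degree $\dim\tau$, so $\dim\tau'=\dim\tau$. The one remaining representation is therefore a character. After twisting by it, we may assume that $\Phi(P_\one)=Y$. Then $\tau\mapsto\tau'$ permutes the nontrivial irreducible representations.

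The object $\Phi(\one)$ is right orthogonal to all $P_\tau$ with $\tau\ne\one$. As $\Ext^1(\one,\one)=0$, its cohomology modules are sums of copies of $\one$. It has no negative self-extensions, so it lies in one degree. Its endomorphism ring is a field, so $\Phi(\one)\cong\one[-t]$.

Consequently $\Phi$ commutes with $\Gamma$. Also, the minimal complex of $Y$ contains $P_\one$ exactly once, in degree $t$. Since $\Gamma$ kills the other indecomposable projectives, we obtain
\[
\Phi(\PP)\cong\Gamma Y\cong\PP[-t].
\]
For $\tau\ne\one$, computing $\RHom(P_{\nu'},\Phi^{-1}\tau)=\RHom(P_\nu,\tau)$ for all $\nu\neq\one$ shows that $\Phi^{-1}\tau$ is built from one copy of $\tau'$ and finitely many shifts of $\one$. As $\mu_i(\one)=0$ for $i\ne0$, it follows that for $i\gg0$
\[
\Hom(\PP[-t],\tau[-i])\cong\Hom(\PP,\Phi^{-1}\tau[-i])\cong\Hom(\PP,\tau'[-i]).
\]
Taking lengths over the center of $\Sk$ gives
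\begin{equation}\label{periodic}
\mu_{i-t}(\tau)=\mu_i(\tau'),\qquad i\gg0.
\end{equation}

If $t\ne0$, then \eqref{periodic} makes the numbers $\mu_i(\tau)$ bounded. For $k\ge2$ this contradicts Lemma \ref{betti}, since the series for $\sgn$ has a pole of order $k$ at $z=1$.

Let $k=1$ and $m\ge3$. Then $\sgn'=\sgn$, as there is no other nontrivial character. By Lemma \ref{betti}, for large $i$ we have $\mu_i(\sgn)\neq0$ exactly when $i\equiv N$ or $N+1\pmod{2N}$. Since $N\ge2$, this set has minimal period $2N$. So $2N$ divides $t$. For $m=2$ we have $\ell=1$, and there is nothing to prove.
\end{proof}

We now relate $H$ to $\Sk$. Any finite collection of the algebras, modules and morphisms below is defined over a finitely generated subring of $\C$. By generic flatness, we may enlarge this subring so that the finitely many cohomology modules involved are flat over it. It then maps to an algebraically closed field $\F$ of any sufficiently large characteristic $p$, and these cohomology modules commute with base change. A bar denotes this base change. By Dirichlet's theorem, we may take
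\[
p\equiv r\pmod m.
\]

\begin{lemma}\label{translate}
For such $p\gg0$, the algebra $\overline{H_c(S_m)}$ is Morita equivalent to $\overline{\mathcal D(\h_m)}\rtimes S_m$. The completion of the latter at the origin of its center is Morita equivalent to $\F[[\h_m\oplus\h_m^*]]\rtimes S_m$. The equivalences can be chosen so that $\bar L$ corresponds to the trivial module at the origin.
\end{lemma}

\begin{proof}
Consider the Cherednik algebra of $S_m$ over $\mathbb Q[t]$. By (H1) and generic freeness, its quotient by the ideal generated by $e_+$ is killed by a power of $\prod_{0<i<j\le m}(jt+i)$. The isomorphisms in (H1) also hold over $\mathbb Q[t]$. So, for $p\gg0$, the parameters $t$ and $t+1$ in $\F_p$ give Morita equivalent algebras whenever all $jt+i$ are nonzero.

Modulo $p$, the parameter $c$ equals the negative integer $t_0=(r-p)/m$. For integers $t_0\le t\le-1$ we have $-p<jt+i<0$. So we can translate $t_0$ to $0$, which proves the first claim. The second is the equivariant splitting of the Weyl algebra over a formal neighborhood \cite{BK}.

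Standard modules have no higher extensions with costandard ones. Hence the BGG resolution and its dual show that $\Ext^*(L,L)$ is one dimensional in each of the degrees $0,2,\dots,2N$, and zero otherwise. The same holds for $\bar L$.

A simple module supported at a point $v\neq0$ can be deformed along the line through $v$, so it has nonzero $\Ext^1$. Thus $\bar L$ corresponds to an irreducible representation $\tau$ at the origin. Its $\Ext^2$ is $\Hom_{S_m}\bigl(\tau,\tau\otimes\wedge^2(\h_m\oplus\h_m^*)\bigr)$. This contains
\[
\Hom_{S_m}(\tau,\tau\otimes\mathrm{Sym}^2\h_m)=\End_{S_2\times S_{m-2}}(\tau),
\]
because $\mathrm{Sym}^2\h_m$ is the permutation representation on unordered pairs. So the last algebra is $\F$, and a transposition acts on $\tau$ by a scalar. Hence $\tau$ is a character, and we twist by it.
\end{proof}

The algebra $\bar H$ is finite over its center $Z$, which contains the $p$-th powers of $\F[\h]^W$ and $\F[\h^*]^W$ \cite{BFG}. Let $\Sigma_j\subset\Spec Z$ be the support of $\bar H/\bar J_j$. By (H2), we have $\dim\Sigma_j=d_j$ for $p\gg0$. For $x\in\Spec Z$, let $\hat Z_x$ be the completed strict henselization at $x$, and put $\hat H_x=\hat Z_x\otimes_Z\bar H$.

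\begin{lemma}\label{model}
Let $x$ be the generic point of a $d_k$-dimensional component of $\Sigma_k$. Then $\hat H_x$ is Morita equivalent to $\Sk$, where $K$ is a separable closure of the fraction field of the center of $\overline{\mathcal D(\h^G)}$. The module $\hat H_x/\bar J_k\hat H_x$ corresponds to a nonzero sum of copies of $\one$.
\end{lemma}

\begin{proof}
Choose a homogeneous $f\in\C[\h]^W$ that vanishes outside the image of $\h^\circ$ and is nonzero on $\h^G$. Passing to associated graded modules shows that $\bar H/(\bar J_k+\bar Hf^p)$ has dimension less than $d_k$. So $x$ lies over the image of $\h^\circ$.

Since $\bar R$ is \'etale over $\F[\h]^W$, we have
\[
\bar R\otimes_{\F[\h]^W}\bar H=\bar R^{\,p}\otimes_{(\F[\h]^W)^p}\bar H.
\]
This is an \'etale base change of the center, so it does not change $\hat H_x$. By \eqref{chart} and Lemma \ref{idempotents}, we may therefore replace $\bar H$ by $\overline{H_c(S_m)}^{\otimes k}\otimes\overline{\mathcal D(\h^G)}$. The point $x$ is replaced by the generic point of the support of $\End(\bar L^{\otimes k})\otimes\overline{\mathcal D(\h^G)}$. The Azumaya algebra $\overline{\mathcal D(\h^G)}$ splits over $K$. Now apply Lemma \ref{translate} to each of the $k$ factors.
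\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Put $t=\pi_k(X)$. By Proposition \ref{unique}, we have $He_k\in\add X$. Consider the finite bimodules
\[
M^i=\Hom_{D(H)}(X,H/J_k[i])=H^i(X^{-1}\Lot_HH/J_k).
\]
They are killed by $J_k$, and $M^i\otimes Q_k=0$ for $i\ne-t$. By Lemma \ref{finite}, the ideal $J_{k+1}$ kills $M^i$ on both sides for $i\ne-t$. Choose $p$ so large that these properties, and the invertibility of $X$, survive reduction.

The complex $\bar X$ induces an automorphism $g$ of $Z$ \cite{R}: left multiplication by $z$ and right multiplication by $g(z)$ agree in $\End_{D(\bar H)}(\bar X)$. So the left and right supports of each $\bar M^i$ in $\Spec Z$ correspond under $g$.

Let $x$ be as in Lemma \ref{model}, and let $x'$ be the corresponding point under $g$. By flat base change, $T=\hat Z_x\otimes_Z\bar X$ is a tilting complex over $\hat H_x$, and
\[
\End(T)^{op}\cong\hat H_{x'},\qquad
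\Hom(T,\hat H_x/\bar J_k\hat H_x[i])=\bar M^i\otimes_Z\hat Z_x.
\]
For $i\ne-t$ the last group vanishes, since $\dim\Sigma_{k+1}<d_k$. As $T$ is a generator, it is nonzero for $i=-t$. Hence $x'$ lies in the left support of $\bar M^{-t}$, which is contained in $\Sigma_k$. So $x'$ is also the generic point of a $d_k$-dimensional component of $\Sigma_k$.

By Lemma \ref{model}, both $\hat H_x$ and $\End(T)^{op}$ are Morita equivalent to $\Sk$. The only simple $\hat H_x$-module killed by $e_k$ corresponds to $\one$. So every $P_\tau$ with $\tau\ne\one$ is a summand of $\hat H_xe_k\in\add T$. Proposition \ref{local} now gives the result.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Propositions \ref{unique} and \ref{exists}.

By \eqref{additive}, the map $\pi$ is a homomorphism on $\DPic(H)$. By Proposition \ref{unique} and Lemma \ref{orbit}, its kernel is $\Pic(H)$. Its image contains
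\[
\pi(H[-1])=(1,\dots,1)\qquad\text{and}\qquad\pi(\Omega^{-1})=\ell\cdot(0,1,\dots,q).
\]
Let $X\in\DPic(H)$. After a shift, $\pi_0(X)=0$. Then $\ell$ divides $\pi_1(X)$ by Theorem \ref{bound}. After multiplying by a power of $\Omega$, we also have $\pi_1(X)=0$. Applying Theorem \ref{bound} for $k=2,\dots,q$ in turn gives $\pi(X)=0$. This proves (2).

By Lemma \ref{orbit} and \eqref{additive}, the Morita classes in (3) are in bijection with the quotient of $\Z^{q+1}$ by the image of $\DPic(H)$. The map
\[
(\pi_0,\dots,\pi_q)\mapsto\Bigl(\pi_1-\pi_0 \bmod \ell,\ (\pi_{k+1}-2\pi_k+\pi_{k-1})_{0<k<q}\Bigr)
\]
identifies this quotient with $\Z/\ell\Z\times\Z^{q-1}$.
\end{proof}

\begin{concludingremark}
Our results describe $\DPic$ in terms of $\Pic$, which we have not computed. They also leave open the case of general wreath products, and that of the primitive quotients of $U(\mathfrak g)$ in higher rank. There, several prime ideals can have the same associated variety. When this variety has codimension two, Proposition \ref{braid} suggests how to remove the resulting freedom by a braid. In higher codimension our argument needs the prime ideal to be unique, since this is what produces the periodicity \eqref{periodic}.
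\end{concludingremark}

\end{document}
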